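# The sharp threshold for real spectrum in PT-symmetric double wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-h^2\Delta+V+i\varepsilon W$ in any dimension, with $V$ a symmetric double well and $W$ odd. Let $S(E)$ be the Agmon distance between the wells at energy $E$. For a mirror-symmetric well, with $W$ positive on one side, we prove that the largest coupling allowing a real eigenvalue below $E$ is $e^{-(S(E)+o(1))/h}$. No simplicity, spectral gap, analyticity or condition on the classical flow is assumed. The upper bound holds for every isometric involution and for arbitrarily large couplings. The lower bound rests on a self-adjoint result: the Agmon bound for the tunnelling splitting is attained in every energy window. We also extend and sharpen the bifurcation theorem of Benbernou, Boussekkine, Mecherout, Ramond and Sjöstrand.

## 1. Introduction

### 1.1. Setting

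Let $M$ be $\mathbb R^n$ or a compact connected Riemannian manifold of dimension $n$. Let $\iota$ be an isometric involution of $M$, and put $Ju=u\circ\iota$. Let $V,W\in C^\infty(M;\mathbb R)$ satisfy $V\circ\iota=V$, $W\circ\iota=-W$ and $|W|\le1$. For real $\varepsilon$ set
$$P_\varepsilon=P_0+i\varepsilon W,\qquad P_0=-h^2\Delta+V,$$
where $P_0$ is the Friedrichs extension. Then $JP_\varepsilon J=P_{-\varepsilon}=P_\varepsilon^*$.

We fix $E_1>E_0:=\min V$, with $E_1<\liminf_\infty V$ if $M=\mathbb R^n$. We assume that $\{V\le E_1\}$ is the disjoint union of two compact sets $U_+$ and $U_-=\iota U_+$. The spectrum of $P_\varepsilon$ in $\operatorname{Re}z\le E_1$ is discrete [1, Prop. A.1].

For $E_0\le E\le E_1$, let $d_E$ be the distance of the Agmon metric $(V-E)_+dx^2$, and put
$$U(E)=\{V\le E\},\qquad U_\pm(E)=U(E)\cap U_\pm,\qquad S(E)=d_E(U_+(E),U_-(E)).$$
The function $S$ is positive, non-increasing and right-continuous (see §2).

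### 1.2. Known results

The best result we know in dimension $n\ge2$ is the main theorem of [1]. It concerns one pair of eigenvalues $\mu\pm t$ of $P_0$ near the energy $0$. It assumes that:

- the wells have Agmon diameter zero;
- the pair comes from a simple one-well eigenvalue, isolated by a gap $h^{N_0}/C$;
- the mean $w$ of $W$ in the one-well state satisfies $w\asymp1$;
- $|\varepsilon|\ll h^{N_0}$.

The conclusion is that the pair leaves the real axis at $|\varepsilon|=(1+O(e^{-s/h}))\,t/w$, for every $s<S(0)$. Earlier, Caliceti, Graffi and Sjöstrand [3] obtained a non-real pair from the lowest doublet when $|\varepsilon|\ll h$.

For $n=1$, analytic $V,W$ and a regular energy, the paper [2] gives a full quantization condition for $|\varepsilon|\le\varepsilon_0$, with $\varepsilon_0$ independent of $h$. It proves the bifurcation when the average of $W$ over the classical orbit is nonzero. The authors of [1] point out that their theorem needs a stronger condition on $\varepsilon$ than this one. The recent paper [4] is also one-dimensional, and its potentials have imaginary part vanishing at the minima.

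For $P_0$ itself, the Agmon upper bound on the splitting is classical and is sharp for the ground state [5, 6]. For excited states in dimension $n\ge2$, the lower bounds we know need more information about the state. This is a condition on its behaviour in the well [7] (see [8] for resonances), an invariant torus [9], or a fixed level in a deep well [10]. Creagh and Whelan [11] derived the mean splitting in an energy window formally.

### 1.3. New results

Let $p=|\xi|^2+V$, with Hamilton flow $\Phi_t$. Let $I=[a,b]\subset[E_0,E_1)$.

**Theorem A (no real spectrum above the threshold).** *Let $0<s<S(b)$. The following hold for all sufficiently small $h$, uniformly in $\varepsilon$.*

*(a) Suppose $0<w_0<\min_{U_+(b)}W$. For every $|\varepsilon|\ge e^{-s/h}$, every eigenvalue $z$ of $P_\varepsilon$ with $\operatorname{Re}z\le b$ satisfies $|\operatorname{Im}z|\ge w_0|\varepsilon|$.*

*(b) Suppose only that, for some $T>0$, we have $\int_0^TW\circ\Phi_t\,dt>0$ on the part of $p^{-1}(I)$ lying over $U_+$. Fix any $K>0$. Then $P_\varepsilon$ has no eigenvalue in $I$ for $e^{-s/h}\le|\varepsilon|\le Kh\log(1/h)$.*

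*(c) In (b), suppose also that $M=\mathbb R^n$ and that $V,W$ are analytic near $U_+$. Then $Kh\log(1/h)$ can be replaced by a constant $\varepsilon_0>0$.*

Part (a) has no upper restriction on $\varepsilon$. Part (c) extends the non-reality result of [2] to all dimensions.

For the converse we assume mirror symmetry:

**(M)** The fixed set of $\iota$ is a hypersurface $\Gamma$, and $M\setminus\Gamma$ is the disjoint union of two open sets $\Omega_\pm\supset U_\pm$ exchanged by $\iota$.

The basic example is $\iota(x_1,x')=(-x_1,x')$. Let $\lambda_j^{\rm e}$ and $\lambda_j^{\rm o}$ be the eigenvalues of $P_0$ on even and odd functions, in increasing order and with multiplicity.

**Theorem B (real spectrum below the threshold).** *Assume (M), $a<b$ and $s>\inf_{a<E<b}S(E)$. There is $c>0$ such that, for all sufficiently small $h$:*

*(a) at least $c/h$ indices $j$ satisfy $\lambda_j^{\rm e},\lambda_j^{\rm o}\in I$ and $\lambda_j^{\rm o}-\lambda_j^{\rm e}\ge e^{-s/h}$;*

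*(b) for every $|\varepsilon|\le e^{-s/h}$, the operator $P_\varepsilon$ has at least $c/h$ distinct eigenvalues in the real interval $I$.*

Theorems A(a) and B(b), applied to $I=[E_0,E]$, give the exact exponent.

**Corollary.** *Assume (M) and $W>0$ on $U_+$. Let $\varepsilon^*(E,h)$ be the supremum of those $\varepsilon$ for which $P_\varepsilon$ has a real eigenvalue $\le E$. At every continuity point $E\in(E_0,E_1)$ of $S$,*
$$\lim_{h\to0}h\log\varepsilon^*(E,h)=-S(E).$$

The last theorem concerns one doublet and does not assume (M).

**Theorem C (an isolated doublet).** *Fix $E\in[E_0,E_1)$ and $0<s<S(E)$. There is $c>0$ such that the following holds, uniformly, for small $h$.*

*Let $0<g\le1$ and $\mu+g\le E$. Suppose $P_0$ has exactly two eigenvalues $\mu\pm t$ in $(\mu-g,\mu+g)$, counted with multiplicity, where $0\le t\le g/2$. Let $\Pi$ be their spectral projection, put $w=\|\Pi W\Pi\|$, and assume*
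$$g\,w^{3/2}\ge e^{-s/h}.$$
*Then for $|\varepsilon|\le cg\sqrt w$ the operator $P_\varepsilon$ has exactly two eigenvalues in $|z-\mu|<g/4$, counted with algebraic multiplicity. There is a number*
$$\varepsilon_c=\frac tw\Big(1+O\Big(\frac{t\,e^{-s/h}}{g^2w^3}\Big)\Big),\qquad\text{where } t=O(he^{-s/h}),$$
*such that these eigenvalues are:*

- *real and distinct for $|\varepsilon|<\varepsilon_c$;*
- *equal for $|\varepsilon|=\varepsilon_c$, with a Jordan block if $t>0$;*
- *non-real and conjugate for $\varepsilon_c<|\varepsilon|\le cg\sqrt w$.*

*If $W>0$ on $U_+(E)$, then $(\mu-g/4,\mu+g/4)$ contains no eigenvalue for any $|\varepsilon|>\varepsilon_c$.*

The hypotheses of [1] imply those of Theorem C, with small $0<E<E_1$, $g\asymp h^{N_0}$ and $w\asymp1$. The relative error then improves from $O(e^{-s/h})$ to $O(e^{-2s/h})$, for every $s<S(0)$. In addition, both $g$ and $w$ may now be exponentially small.

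**Remark 1.** For $n\ge2$, Theorem B(b) cannot say that all eigenvalues with real part in $I$ are real. Take $V=V_1(x_1)+|x'|^2$, $W=W(x_1)$ positive on $U_+$, and $\varepsilon=e^{-s/h}$ with $0<s<S(E_0)$. The lowest doublet of the one-dimensional operator is non-real by Theorem A. Adding the transverse levels gives non-real eigenvalues at all higher energies.

**Remark 2.** Hypothesis (M) cannot simply be dropped. Take $M=\mathbb R/2\mathbb Z$ and $\iota x=x+1$. Let $\{V\le E_1\}$ consist of four intervals, on which $V$ equals $x^2$, $4(x-\frac12)^2$ and their translates. Let $U_+$ consist of the wells at $0$ and $\frac12$, with $W=1$ there. Make the barrier between these two wells much higher than the barrier between $\frac12$ and $1$.

The doublets are exponentially close to $(2k+1)h$ and $(4k+2)h$, and $w\to1$. Apply Theorem C with the wells regrouped as $\{\frac12,1\}$ and $\{\frac32,0\}$. It shows that all doublets in $I$ become non-real at the scale of the higher barrier, far below $e^{-S(E_0)/h}$.

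**Methods.** The averaging in Theorem A(b,c) follows an idea used by Sjöstrand for damped waves [12]. Theorem C uses a Feshbach reduction, as in [3].

For Theorem B we study the resolvent applied to a positive source on $\Gamma$. Positivity and a Carleman estimate bound it from below inside the well at real energies; Carleman estimates are used near the boundary of a well also in [8]. The Combes–Thomas method [13] makes it exponentially smaller at non-real energies. Subharmonicity then forces at least $c/h$ poles with large residues. A Krein signature argument (cf. [14]) converts these poles into real eigenvalues.

## 2. Preliminaries

We write $\|u\|_X=\|u\|_{L^2(X)}$ and $\|u\|_1=\|u\|+\|h\nabla u\|$. We use the Weyl bound: $P_0$ has $O(h^{-n})$ eigenvalues $\le E_1$.

To see that $S$ is right-continuous, let $\mathcal O_\pm$ be the Riemannian $\rho$-neighbourhoods of $U_\pm(E)$, with $\rho$ small. Outside them $V-E\ge c_\rho>0$. If $0<E'-E<c_\rho$, every path from $U_+(E')$ to $U_-(E')$ contains an arc joining $\partial\mathcal O_+$ to $\partial\mathcal O_-$ outside both sets. Hence
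$$S(E')\ge\big(1-(E'-E)/c_\rho\big)^{1/2}(S(E)-C\rho).$$
Let $E'\downarrow E$, and then $\rho\downarrow0$.

For a real bounded Lipschitz function $\rho$ and $u\in\operatorname{Dom}P_0$, integration by parts gives
$$((P_\varepsilon-z)u,\rho^2u)=\|h\nabla(\rho u)\|^2-\|hu\nabla\rho\|^2+2i\operatorname{Im}(h\nabla(\rho u),hu\nabla\rho)+\int(V+i\varepsilon W-z)|\rho u|^2.\tag{1}$$
This also holds if $\rho$ has compact support and $u$ is smooth near that support.

Put $\phi_{E'}=\min\{d_{E'}(\cdot,U(E')),\,S(E')/2\}$.

**Lemma 1 (Agmon estimate).** *Let $E_0\le E<E'\le E_1$ and $\phi=\phi_{E'}$. Uniformly for $\varepsilon\in\mathbb R$ and $\operatorname{Re}z\le E$,*
$$\|e^{\phi/h}u\|_1\le C\big(\|e^{\phi/h}(P_\varepsilon-z)u\|+\|u\|\big).$$

*Proof.* We have $V-\operatorname{Re}z-|\nabla\phi|^2\ge(E'-E)-(E'-V)_+$, and $\phi=0$ where $V\le E'$. With $\rho=e^{\phi/h}$, the real part of (1) gives
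$$\|h\nabla(\rho u)\|^2+(E'-E)\|\rho u\|^2\le\|\rho(P_\varepsilon-z)u\|\,\|\rho u\|+(E'-E_0)\|u\|^2.\qquad\square$$

In particular, let $u$ be a normalized eigenfunction with $\operatorname{Re}z\le E$. Taking $E'$ close to $E$ shows that $u$ and $h\nabla u$ are $O(e^{-c/h})$ in $L^2$ outside any fixed neighbourhood of $U(E)$, uniformly in $\varepsilon$.

**The sign function.** Given $E<E_1$ and $0<s<S(E)$, choose $E'>E$ with $S(E')>s$, and let $\phi=\phi_{E'}$. The sets $\{d_{E'}(\cdot,U_\pm(E'))\le s/2\}$ are compact and disjoint. Choose an odd $\sigma\in C_c^\infty(M;[-1,1])$ equal to $\pm1$ on them. Since $\phi\ge s/2$ on the supports of $\nabla\sigma$ and $1-\sigma^2$,
$$\|e^{-\phi/h}[P_0,\sigma]u\|\le Che^{-s/h}\|e^{\phi/h}u\|_1,\tag{2}$$
$$\|[P_0,\sigma]u\|+\|(1-\sigma^2)u\|\le Ce^{-s/(2h)}\|e^{\phi/h}u\|_1.\tag{3}$$
We say that $\sigma,\phi$ are *adapted to* $(E,s)$.

## 3. Proof of Theorem A

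Take $\sigma,\phi$ adapted to $(b,s)$. Let $P_\varepsilon u=zu$ with $\|u\|=1$ and $\operatorname{Re}z\le b$. Take the imaginary part of $((P_\varepsilon-z)u,\sigma u)=0$. By (2) and Lemma 1,
$$\varepsilon\int\sigma W|u|^2-\operatorname{Im}z\int\sigma|u|^2=\frac1{2i}([P_0,\sigma]u,u)=O(he^{-s/h}).\tag{4}$$

**Part (a).** Near $U(b)$ we have $\sigma W\ge w_1$ for some $w_1>w_0$. Since $u$ concentrates there, (4) gives
$$|\operatorname{Im}z|\ge(w_1-o(1))|\varepsilon|-Che^{-s/h}\ge w_0|\varepsilon|.$$

**Parts (b) and (c).** Suppose the claim fails. Then there are sequences $h\to0$ and $\varepsilon\to0$, with $\varepsilon\ge e^{-s/h}$, and real eigenvalues $\lambda\in I$ tending to some $E$. In case (b) we also have $\varepsilon\le Kh\log(1/h)$. The eigenspace is invariant under the antilinear involution $u\mapsto\overline{Ju}$. So we can choose a normalized eigenfunction $u$ with $|u|$ even.

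Let $\mathcal N$ be a relatively compact open neighbourhood of $U_+$ whose closure misses $U_-$. In case (c), take $V,W$ analytic near $\overline{\mathcal N}$. Let $\chi\in C_c^\infty(\mathcal N)$ equal $1$ near $U_+$, and put $v_0=\chi u$. Then
$$\|v_0\|^2\to\tfrac12,\qquad (P_\varepsilon-\lambda)v_0=O(e^{-c/h}).$$

Let $\Sigma$ be the part of $p^{-1}(E)$ over $U_+$. We use a standard fact [15, Ch. 5]. If $v$ is normalized and supported in $\mathcal N$, and $(P_0-E)v\to0$, then a subsequence has a semiclassical defect measure $\nu$, and $\nu$ is a probability measure on $\Sigma$.

The function $G=\int_0^T(1-t/T)\,W\circ\Phi_t\,dt$ satisfies $W+H_pG=T^{-1}\int_0^TW\circ\Phi_t\,dt$. Hence
$$W+H_pG>0\quad\text{on }\Sigma.\tag{5}$$
In case (b), cut off $G$ so that $G\in C_c^\infty(T^*\mathcal N)$. In case (c), replace $G$ by a real trigonometric polynomial in $(x,\xi)$ that is $C^1$-close to it near $\Sigma$. Both changes preserve (5). After passing to a subsequence, there are two cases.

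*Case 1: $\varepsilon/h\to\kappa<\infty$.* Let $\nu$ be the measure of $v_0/\|v_0\|$. Insert the equation for $v_0$ into $\frac ih([P_0,\operatorname{Op}_h(f)]v_0,v_0)$. This gives
$$\int(H_pf+2\kappa Wf)\,d\nu=0,\qquad f\in C_c^\infty(T^*M).$$
If $\kappa>0$, the choice $f=e^{2\kappa G}$ near $\Sigma$ contradicts (5). If $\kappa=0$, we get $\int H_pG\,d\nu=0$. By (4), also $\int W\,d\nu=\lim\int\sigma W|u|^2=0$. This again contradicts (5).

*Case 2: $\varepsilon/h\to\infty$.* Let $\widehat G$ be a self-adjoint quantization of $G$. In case (b) take its kernel compactly supported in $\mathcal N\times\mathcal N$; in case (c) take the Weyl quantization. It is uniformly bounded for both $\|\cdot\|$ and $\|\cdot\|_1$. For a large fixed $\Lambda$ put
$$A=1+\widehat G/\Lambda,\qquad k=\lfloor\Lambda\varepsilon/h\rfloor,\qquad v_j=A^jv_0,\qquad v=v_k.$$
In both norms, $\|A^{\pm1}\|\le2$ and $\|A^{-1}-1\|\le C/\Lambda$.

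All $v_j$ with $0\le j\le k$ are supported in $\mathcal N$. In case (c) this holds because $A$ moves supports by $O(h)$ and $kh\to0$. We have the identity
$$A^k(P_\varepsilon-\lambda)v_0=(P_\varepsilon-\lambda)v+\sum_{j=1}^k\binom kj\operatorname{ad}_A^j(P_\varepsilon)\,v_{k-j}.\tag{6}$$
Its left side is $O(4^ke^{-c/h})\|v\|=o(\varepsilon)\|v\|$. We claim that the terms with $j\ge2$ sum to $o(\varepsilon)\|v\|_1$.

In case (b), the pseudodifferential calculus gives $\|\operatorname{ad}_A^jP_\varepsilon\|\le C_jh^j$ for $j\ge1$. Hence $\|\operatorname{ad}_A^jP_\varepsilon\|\le4^jC_Nh^N$ for $j\ge N$. The sum is therefore at most
$$\Big(\sum_{2\le j<N}C_j(2kh)^j+C_N9^kh^N\Big)\|v\|.$$
Since $k\le\Lambda K\log(1/h)$, this is $o(\varepsilon)\|v\|$ for large $N$.

In case (c), $\widehat G$ is a finite linear combination of operators $T=e^{i(\alpha\cdot x+\beta\cdot hD)}$. For such operators $T_1,\dots,T_j$, induction gives
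$$\operatorname{ad}_{T_j}\cdots\operatorname{ad}_{T_1}f(x)=f_j(x)\,T_j\cdots T_1,\qquad f_m(x)=f_{m-1}(x+h\beta_m)-e^{ih\omega_m}f_{m-1}(x).$$
Here $f_0=f$, $\omega_1=0$, and $\omega_m=O(m)$ is real.

Take $f=V+i\varepsilon W$. Apply Cauchy's inequality on nested complex neighbourhoods of $\overline{\mathcal N}$ whose radii decrease in steps $c/j\gg h$. Each step costs a factor $Chj$, so $|f_j|\le(Chj)^j$ on $\mathcal N$.

The same recursion holds for $f(hD)$, with shifts $-h\alpha_m$. For $f(\xi)=|\xi|^2$, the function $f_j$ is affine, with coefficients bounded by $(Chj)^j$. Thus
$$\|\operatorname{ad}_A^j(P_\varepsilon)v_{k-j}\|\le(Chj)^j\|v\|_1.$$
Since $\binom kj\le(ek/j)^j$, the terms with $j\ge2$ sum to $O(\varepsilon^2)\|v\|_1$. This proves the claim.

Let $B=\frac ih[P_0,\widehat G]$. It has principal symbol $H_pG$, and $\|Bf\|\le C\|f\|_1$ for $f$ supported in $\mathcal N$. Since $[\widehat G,W]=O(h)$ on such functions, (6) becomes
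$$(P_0-\lambda)v+i\varepsilon(W+BA^{-1})v=o(\varepsilon)\|v\|_1.$$
Normalize $v$ and pair this equation with $v$. The real part gives $\limsup\|v\|_1\le C$, with $C$ independent of $\Lambda$. Hence $(P_0-E)v\to0$, and a subsequence of $v$ has a probability measure $\nu$ on $\Sigma$. The imaginary part, divided by $\varepsilon$, gives
$$\Big|\int(W+H_pG)\,d\nu\Big|\le C/\Lambda.$$
For large $\Lambda$ this contradicts (5). $\square$

## 4. Proof of Theorem B

Put $D(\cdot)=S(\cdot)/2$. By (M), $D(E')=d_{E'}(\Gamma,U(E'))$, so $\phi_{E'}=D(E')$ on $\Gamma$.

Fix $E\in(a,b)$ such that $S(E)<s$, $E$ is a regular value of $V$, and $D$ is differentiable at $E$. This is possible by Sard's theorem and the monotonicity of $S$. Write $D_*=D(E)$.

### 4.1. A Carleman estimate

**Lemma 2.** *For every sufficiently small $r>0$ there is $c>0$ such that*
$$\|e^{-\theta V/h}(P_0-\lambda)v\|^2\ge c\,\theta h\,\|e^{-\theta V/h}v\|^2$$
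*for all small $\theta,h>0$, all real $\lambda$ with $|\lambda-E|\le r$, and all $v\in C_c^\infty(\{|V-E|<3r\})$.*

*Proof.* Write $e^{-\theta V/h}(P_0-\lambda)e^{\theta V/h}=A-\theta hX$, where
$$A=P_0-\lambda-\theta^2|\nabla V|^2,\qquad X=2\nabla V\cdot\nabla+\Delta V.$$
The operator $A$ is symmetric and $X$ is antisymmetric. So for $f=e^{-\theta V/h}v$,
$$\|(A-\theta hX)f\|^2\ge\|Af\|^2+\theta h([X,A]f,f).$$
Near $\{V=E\}$ we have $[X,V]=2|\nabla V|^2\ge c_1>0$, and $[X,\Delta]$ has order two. Hence, with constants independent of $r$,
$$([X,A]f,f)\ge(c_1-C\theta^2-Ch^2)\|f\|^2-C\|h\nabla f\|^2.$$
Finally,
$$\|h\nabla f\|^2\le(Af,f)+(4r+C\theta^2)\|f\|^2\le r^{-1}\|Af\|^2+(5r+C\theta^2)\|f\|^2.$$
Choose $r$ small, and then $\theta$ and $h$ small. $\square$

Fix such an $r<1/10$, so small that $[E-3r,E+3r]\subset(a,b)$ consists of regular values. Put $\omega=U(E-r)$.

### 4.2. The field of a positive source on the mirror

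Choose $0\le\chi\in C_c^\infty(\Gamma)$ equal to $1$ where $d_E(\cdot,U(E))\le D_*+1$. Put
$$\ell(v)=h\int_\Gamma\chi v.$$
The trace theorem gives $|\ell(v)|\le C\|v\|_1$.

Let $u_z=(P_0-z)^{-1}\ell$ be the weak solution in the form domain. It is even, and it is real for real $z$. Off $\Gamma$ it is smooth and solves $(P_0-z)u_z=0$. Call $z$ *admissible* if $\operatorname{dist}(z,\operatorname{Sp}P_0)\ge h^{n+1}$.

**Proposition 3.** *There is $c_0>0$ such that, along any sequence $h\to0$ with admissible $z=z(h)\to z_0$:*

*(i) if $|z_0-E|\le r/2$, then $\limsup h\log\|u_z\|_\omega\le-D(\operatorname{Re}z_0)-c_0|\operatorname{Im}z_0|$;*

*(ii) if $z$ is real and $z_0=E$, then $\liminf h\log\|u_z\|_\omega\ge-D_*$.*

*Proof.* Write $u=u_z$. For $f\in L^2$ we have $\int uf=\ell((P_0-z)^{-1}f)$. Lemma 1 and duality therefore give, for each fixed $E'\in(\operatorname{Re}z_0,E_1]$,
$$\|e^{-\phi_{E'}/h}u\|\le Ch^{-n-1}e^{-D(E')/h}.\tag{7}$$

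*Proof of (i).* Suppose $\operatorname{Im}z\ne0$. Apply (1) with $\rho=e^{\theta(E-r/2-V)_+/h}-1$, and put $A=\|\rho u\|$ and $B=\|hu\nabla\rho\|$. The real part gives $\|h\nabla(\rho u)\|\le CA+B$. The imaginary part then gives $|\operatorname{Im}z|A^2\le2B(CA+B)$. Considering $A\le B$ and $A>B$ separately, we obtain
$$|\operatorname{Im}z|A\le CB\le C'\theta\big(A+\|u\|_{U(E-r/2)}\big).$$
Take $\theta=|\operatorname{Im}z|/(2C')$. Then $A\le\|u\|_{U(E-r/2)}$, and so
$$\|u\|_\omega\le2e^{-c_0|\operatorname{Im}z|/h}\|u\|_{U(E-r/2)},\qquad c_0=r/(4C').$$
This inequality is trivial for real $z$. Now use (7), noting that $\phi_{E'}=0$ on $U(E-r/2)$, and let $E'\downarrow\operatorname{Re}z_0$.

*Proof of (ii), first step.* We show that for every $\kappa\in(0,r)$,
$$\liminf h\log\|u\|_{U(E+\kappa)}\ge-D_*.\tag{8}$$
Let $\widetilde V=\max(V,E+\kappa/2)$, $\widetilde P=-h^2\Delta+\widetilde V$ and $\tilde u=(\widetilde P-z)^{-1}\ell$. Since $\widetilde V-z\ge\kappa/4$ for small $h$, we have $\|\tilde u\|_1\le C$. Testing against the negative part of $\tilde u$ shows that $\tilde u\ge0$. Moreover $u-\tilde u=(\widetilde P-z)^{-1}(\widetilde V-V)u$, so
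$$\|\tilde u\|_{U(E+\kappa)}\le C\|u\|_{U(E+\kappa)}.$$
It therefore suffices to prove (8) for $\tilde u$.

Put $v=\tilde u+e^{-(D_*+2)/h}$ and $\psi=-h\log v$. Test the equation for $\tilde u$ against $\zeta^2/v$, with $\zeta\in C_c^\infty(M;\mathbb R)$. Since $\tilde u/v\le1$, we get
$$\|\zeta\nabla\psi+h\nabla\zeta\|^2+h\int_\Gamma\chi\zeta^2e^{\psi/h}\le\int(\widetilde V-z)\zeta^2+h^2\|\nabla\zeta\|^2.\tag{9}$$
Also $-hv\le\psi\le D_*+2$. Thus $\psi$ is bounded in $H^1_{\rm loc}$. Every subsequence has a further subsequence converging to some $\psi_0$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}(M)$ and $L^2_{\rm loc}(\Gamma)$.

By (9), $|\nabla\psi_0|^2\le\widetilde V-E$ almost everywhere, so $\psi_0$ is locally Lipschitz. Since $e^{\psi/h}\ge\psi_+^2/(2h^2)$, (9) also gives $\psi_0\le0$ on $\Gamma\cap\{\chi>0\}$.

Let $0<\delta<1$, and take a path from $\Gamma$ to $U(E)$ of $d_E$-length less than $D_*+\delta$. It starts in $\{\chi=1\}$. Stop it at the first point $y$ where $V=E+\kappa/2$. Up to that point $\widetilde V=V$, so $\psi_0(y)<D_*+\delta$.

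The same inequality holds on a neighbourhood of $y$ contained in $U(E+\kappa)$. Therefore $\psi<D_*+\delta$ on a subset of $U(E+\kappa)$ whose measure is bounded below. There $\tilde u\ge\frac12e^{-(D_*+\delta)/h}$. This proves (8).

*Proof of (ii), second step.* Let $0<\beta<r$. Gradient lines of $V$ join each point of $U(E+3\beta)$ to $U(E)$ with Agmon length $O(\beta^{3/2})$. So (7), with $E'\downarrow E$, gives
$$\limsup h\log\|u\|_{U(E+3\beta)}\le-D_*+C_1\beta^{3/2},\tag{10}$$
with $C_1$ independent of $\beta$.

Apply Lemma 2 to $\zeta(V)u$, where $\zeta\in C_c^\infty((E-3r,E+2\beta))$ equals $1$ on $[E-2r,E+\beta]$. The commutator $[P_0,\zeta(V)]u$ is supported in
$$\{E-3r\le V\le E-2r\}\cup\{E+\beta\le V\le E+2\beta\}.$$
On these two sets, (1) with a cutoff bounds $h\nabla u$ in $L^2$ by $C\|u\|_\omega$ and $C_\beta\|u\|_{U(E+3\beta)}$, respectively. We obtain
$$\|u\|_{U(E+\beta/2)}\le C_{\theta,\beta}\,h^{-1/2}\Big(e^{4r\theta/h}\|u\|_\omega+e^{-\theta\beta/(2h)}\|u\|_{U(E+3\beta)}\Big).$$
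Given $\theta$, choose $\beta$ with $C_1\beta^{3/2}<\theta\beta/2$. By (8) and (10), the last term is exponentially smaller than the left side. Hence $\liminf h\log\|u\|_\omega\ge-D_*-4r\theta$. Let $\theta\to0$. $\square$

### 4.3. Many poles have large residues

Fix $0<\delta<D_*/10$ with $2(D_*+\delta)<s$. Then fix $0<\eta<r$ with $D(E+2\eta)>D_*-\delta$. Take $\sigma,\phi$ adapted to $(E+2\eta,\,2(D_*-\delta))$.

Let $\varphi_j$ be real orthonormal eigenfunctions of $P_0$ for all eigenvalues $\lambda_j\le E+2\eta$. By Lemma 1 and (3),
$$|\ell(\varphi_j)|+\|[P_0,\sigma]\varphi_j\|+\|(1-\sigma^2)\varphi_j\|\le Ce^{-(D_*-\delta)/h}.\tag{11}$$

Put $\gamma=e^{-3\delta/h}$. Cut $\operatorname{Sp}P_0\cap(-\infty,E_1]$ at every gap of length at least $4\gamma$. A *cluster* is one of the resulting pieces that meets $[E-\eta,E+\eta]$. By the Weyl bound, clusters have diameter $O(h^{-n}\gamma)$. Call a cluster $\mathcal C$ *heavy* if
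$$m(\mathcal C):=\sum_{\lambda_j\in\mathcal C}\ell(\varphi_j)^2\ge e^{-2(D_*+\delta)/h}.$$

**Lemma 4.** *There is $c>0$ such that, for small $h$, there are at least $c/h$ heavy clusters.*

*Proof.* Suppose that along a sequence $h\to0$ the heavy clusters are $\mathcal C_1,\dots,\mathcal C_N$, with $hN\to0$. Put $\nu_k=\min\mathcal C_k$. The spectral theorem gives
$$u_z=\sum_{\mathcal C}\sum_{\lambda_j\in\mathcal C}\frac{\ell(\varphi_j)\varphi_j}{\lambda_j-z}+u_z^{\rm far}.$$
Since $\ell$ is uniformly bounded on the form domain, $u_z^{\rm far}$ is holomorphic and uniformly bounded in $L^2$ for $|z-E|\le\eta/2$. Define
$$\hat u_z=\sum_{k=1}^N\frac1{\nu_k-z}\sum_{\lambda_j\in\mathcal C_k}\ell(\varphi_j)\varphi_j+u_z^{\rm far}.$$
For admissible $z$ in this disc,
$$\|u_z-\hat u_z\|\le h^{-C}\big(e^{-(D_*+\delta)/h}+\gamma e^{-(D_*-\delta)/h}\big)\le2h^{-C}e^{-(D_*+\delta)/h}.\tag{12}$$
The first term accounts for the discarded clusters, and the second for moving the poles.

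The $L^2(\omega)$-valued function
$$F(z)=\prod_{k=1}^N(z-\nu_k)\;\hat u_z|_\omega$$
is holomorphic in the disc. It is uniformly bounded there, by (11) and because $|z-\nu_k|\le1$.

Put $\rho_h=\max(hN,\sqrt h)$, so that $\rho_h\to0$. On the real interval $|\lambda-E|\le\rho_h$, the nonnegative function $h\sum_k\log(1/|\lambda-\nu_k|)$ has mean at most
$$hN\big(1+\log(1/\rho_h)\big)=o(1).$$
The non-admissible points of that interval have measure $O(h)=o(\rho_h)$. So there are admissible real $\lambda=\lambda(h)\to E$ at which this function is $o(1)$. By Proposition 3(ii) and (12),
$$\liminf h\log\|F(\lambda)\|\ge-D_*.$$

Fix $\rho<\eta/2$ so small that $D(E-\rho)+c_0\rho<D_*+\delta$. Since $\log\|F\|$ is subharmonic,
$$h\log\|F(\lambda)\|\le\frac1{2\pi}\int_0^{2\pi}h\log\|F(\lambda+\rho e^{i\vartheta})\|\,d\vartheta.$$
For each $\vartheta$ with $\sin\vartheta\ne0$, the point $\lambda+\rho e^{i\vartheta}$ is admissible for small $h$. Proposition 3(i), (12) and the reverse Fatou lemma give
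$$-D_*\le-\frac1{2\pi}\int_0^{2\pi}\big(D(E+\rho\cos\vartheta)+c_0\rho|\sin\vartheta|\big)\,d\vartheta.$$
Because $D$ is differentiable at $E$, the right side is $-D_*-2c_0\rho/\pi+o(\rho)$. This is a contradiction for small $\rho$. $\square$

### 4.4. From residues to splittings

Let $N_{\rm e}(\lambda)$ and $N_{\rm o}(\lambda)$ count the even and odd eigenvalues of $P_0$ below $\lambda$. Put $\Xi=N_{\rm e}-N_{\rm o}$.

**Lemma 5.** *Let $\mathcal C$ be a heavy cluster, and put $y_-=\min\mathcal C-2\gamma$ and $y_+=\max\mathcal C+2\gamma$. For small $h$ we have $\Xi(y_\pm)=0$, and there is $y_0\in(y_-,y_+)$ with $\Xi(y_0)\ge1$. All three points are at distance greater than $e^{-s/h}$ from $\operatorname{Sp}P_0$.*

*Proof.* The points $y_\pm$ are at distance at least $2\gamma>e^{-s/h}$ from the spectrum. Let $\Pi$ be the spectral projection below one of them. For $\varphi_j\in\operatorname{Ran}\Pi$, (11) gives
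$$\|(1-\Pi)\sigma\varphi_j\|\le\gamma^{-1}\|(P_0-\lambda_j)\sigma\varphi_j\|\le Ce^{-(D_*-4\delta)/h}.$$
Together with (11) and the Weyl bound, this yields $(\Pi\sigma\Pi)^2=\Pi+o(1)$. So $\Pi\sigma\Pi$ is invertible on $\operatorname{Ran}\Pi$. It exchanges even and odd functions, and hence $\Xi(y_\pm)=0$.

We next show that, for real $\lambda<E_1$ outside the spectrum,
$$\ell(u_\lambda)<0\quad\Longrightarrow\quad\Xi(\lambda)\ge1.\tag{13}$$
Let $q$ be the quadratic form of $P_0-\lambda$. For odd $v$ in the form domain, put $v^\sharp=\pm v$ on $\Omega_\pm$. Then $v^\sharp$ is even, lies in the form domain, vanishes on $\Gamma$, and satisfies $q(v^\sharp,v^\sharp)=q(v,v)$. Moreover
$$q(v^\sharp,u_\lambda)=\ell(v^\sharp)=0,\qquad q(u_\lambda,u_\lambda)=\ell(u_\lambda)<0.$$
Thus $q$ is negative definite on an even subspace of dimension $N_{\rm o}(\lambda)+1$. The min–max principle gives (13).

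Now let $\lambda\in[\min\mathcal C,\max\mathcal C+\gamma]$. In the spectral expansion of $\ell(u_\lambda)$, the spectrum above $E+2\eta$ contributes $O(1)$. The remaining eigenvalues outside $\mathcal C$ contribute $O(h^{-n}\gamma^{-1}e^{-2(D_*-\delta)/h})=o(1)$. So, for a constant $L\ge1$,
$$\ell(u_\lambda)\le L-f(\lambda),\qquad f(\lambda)=\sum_{\lambda_j\in\mathcal C}\frac{\ell(\varphi_j)^2}{\lambda-\lambda_j}.$$

The set $\{f>L\}$ has measure $m(\mathcal C)/L$. This is Boole's identity: the set is a union of intervals, each running from a pole to the next root of $f=L$, and by Vieta's formula the sum of the roots exceeds the sum of the poles by $m(\mathcal C)/L$.

Since $m(\mathcal C)<\gamma$ by (11), this set lies in $[\min\mathcal C,\max\mathcal C+\gamma]$. The points of that interval within $e^{-s/h}$ of the spectrum have measure $O(h^{-n}e^{-s/h})=o(m(\mathcal C))$. Any other point $y_0$ of $\{f>L\}$ has the required properties, by (13). $\square$

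*Proof of Theorem B(a).* The intervals $(y_-,y_+)$ of different heavy clusters are disjoint and lie in $I$. For each of them put $j=N_{\rm e}(y_0)$. Lemma 5 gives
$$y_-<\lambda_j^{\rm e}<y_0-e^{-s/h},\qquad y_0+e^{-s/h}<\lambda_j^{\rm o}<y_+.$$
Now apply Lemma 4. $\square$

*Proof of Theorem B(b).* Fix a heavy cluster and $|\varepsilon|\le e^{-s/h}$. The circle with diameter $[y_-,y_0]$ is at distance greater than $|\varepsilon|$ from $\operatorname{Sp}P_0$. So it lies in the resolvent set of $P_{\theta\varepsilon}$ for $0\le\theta\le1$. The associated Riesz projections $\Pi_\theta$ are norm-continuous, have finite rank, and satisfy $J\Pi_\theta=\Pi_\theta^*J$.

The Hermitian form $(Ju,v)$ is therefore nondegenerate on $\operatorname{Ran}\Pi_\theta$, and its signature $(n_+,n_-)$ is constant. At $\theta=0$ we find
$$n_+-n_-=\Xi(y_0)-\Xi(y_-)\ge1.$$

Suppose $P_\varepsilon$ had no real eigenvalue inside the circle. Root spaces for eigenvalues $z_1,z_2$ are $J$-orthogonal unless $z_1=\bar z_2$. Thus $\operatorname{Ran}\Pi_1$ would be the direct sum of two subspaces, belonging to the upper and lower half-planes, on each of which the form vanishes. Each has dimension at most $\min(n_+,n_-)$. This forces $n_+=n_-$, a contradiction.

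So each heavy cluster gives a different real eigenvalue in $I$, and Lemma 4 finishes the proof. $\square$

## 5. Proof of Theorem C

Take $\sigma,\phi$ adapted to $(E,s)$. Put $\tau=he^{-s/h}$ and $\|u\|_\pm=\|e^{\pm\phi/h}u\|$. By assumption, $\tau\le hgw^{3/2}\le hg$. We write $\|\cdot\|_{+\to-}$, and so on, for the corresponding operator norms.

**Step 1: weighted bounds.** On the circle $|\zeta-\mu|=3g/4$, let $G=(P_0-\zeta)^{-1}$. Lemma 1 gives $\|e^{\phi/h}Gf\|_1\le Cg^{-1}\|f\|_+$. By duality, $\|G\|_{-\to-}\le C/g$. Since $[\sigma,G]=G[P_0,\sigma]G$, (2) gives $\|[\sigma,G]\|_{+\to-}\le C\tau/g^2$.

For $|z-\mu|\le g/2$, let $R=(P_0-z)^{-1}(1-\Pi)$ be the reduced resolvent. Then
$$\Pi=-\frac1{2\pi i}\oint G\,d\zeta,\qquad R=\frac1{2\pi i}\oint\frac{G}{\zeta-z}\,d\zeta.$$
Hence
$$\|R\|_{\pm\to\pm}\le C/g,\qquad\|[\sigma,R]\|_{+\to-}\le C\tau/g^2,\qquad\|[\sigma,\Pi]\|_{+\to-}\le C\tau/g.$$

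For complex $|\varepsilon|\le c_1g$, with $c_1$ small, define
$$K=\sum_{k\ge0}(-i\varepsilon)^kW(RW)^{k+1}.$$
Since $[\sigma,W]=0$, the Leibniz rule gives
$$\|K\|+\|K\|_{\pm\to\pm}\le C/g,\qquad\|[\sigma,K]\|_{+\to-}\le C\tau/g^2.\tag{14}$$

**Step 2: a basis.** A unit vector $\varphi\in\operatorname{Ran}\Pi$ has $\|e^{\phi/h}\varphi\|_1\le C$. Therefore
$$\|\Pi\sigma\varphi\|^2=\|\sigma\varphi\|^2-([\sigma,\Pi]\varphi,\sigma\varphi)=1+O(h).$$
So $\operatorname{Ran}\Pi$ is spanned by one even and one odd eigenfunction $\varphi_{\rm e},\varphi_{\rm o}$, which we take real and normalized. The number $\theta=(\sigma\varphi_{\rm e},\varphi_{\rm o})$ satisfies $|\theta|=1+O(h)$. By (2),
$$2t|\theta|=|([P_0,\sigma]\varphi_{\rm e},\varphi_{\rm o})|\le C\tau.$$

Put $e_\pm=(\varphi_{\rm e}\pm\varphi_{\rm o})/\sqrt2$. Then $Je_\pm=e_\mp$, $(We_+,e_-)=0$ and $|(We_+,e_+)|=w$. Also $\sigma e_\pm=\pm\theta e_\pm+r_\pm$ with $\|r_\pm\|_-\le C\tau/g$. Thus
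$$([\sigma,K]e_+,e_-)=-2\theta(Ke_+,e_-)+(Ke_+,r_-)-(Kr_+,e_-).$$
By (14), it follows that $\beta:=(Ke_+,e_-)=O(\tau/g^2)$.

The operator $K$ equals its transpose, and $JK(\varepsilon)J=K(-\varepsilon)$. So $(Ke_-,e_+)=\beta$, and
$$(Ke_\pm,e_\pm)=\alpha_0\pm i\varepsilon\alpha_1,\qquad\alpha_0=O(1/g),\quad\alpha_1=O(1/g^2),$$
where $\alpha_0,\alpha_1,\beta$ are even in $\varepsilon$. The series for $K$ shows that they are holomorphic in $(z,\varepsilon)$ and real for real arguments. On the polydisc of half the size, each derivative costs a factor $O(1/g)$.

**Step 3: the determinant.** The Schur complement of $P_\varepsilon-z$ on $\operatorname{Ran}\Pi$ is $\Pi(P_\varepsilon-z+\varepsilon^2K)\Pi$. Its kernel is isomorphic to that of $P_\varepsilon-z$. In the basis $e_\pm$ it is
$$\begin{pmatrix}-X+iY&Z\\Z&-X-iY\end{pmatrix},\qquad X=z-\mu-\varepsilon^2\alpha_0,\quad Y=\varepsilon(\pm w+\varepsilon^2\alpha_1),\quad Z=\pm t+\varepsilon^2\beta.$$
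Its determinant is $F=X^2+Y^2-Z^2$. Changing the signs of $Y$ and $Z$ does not affect $F$, so we take both signs to be $+$.

Let $0\le\varepsilon\le cg\sqrt w$, with $c$ small. The constants below do not depend on $c$. Since $t+\varepsilon<g/4$, continuity of Riesz projections shows that the total multiplicity in $|z-\mu|<g/4$ is two.

On $|z-\mu|\le g/2$ we have $F=(z-\mu)^2+O((c^2+h^2)g^2)$. By Rouché's theorem, $F$ has two zeros in $|z-\mu|<g/4$. By Cauchy's inequality, $\partial_z^2F\ge1$ on $[\mu-g/4,\mu+g/4]$. The minimum $m(\varepsilon)$ of $F$ on this interval is attained at an interior point. So $m$ is $C^1$, and $m'=\partial_\varepsilon F$ at that point. The zeros are real and distinct if $m<0$, equal if $m=0$, and non-real and conjugate if $m>0$.

Put $\kappa=(\varepsilon^2+\varepsilon\tau)/(g^2w)$, so that $\kappa\le2c$. On the real interval,
$$Y=\varepsilon w(1+O(\kappa)),\qquad\partial_\varepsilon Y=w(1+O(\kappa)),\qquad Z=t+O(\kappa\varepsilon w),$$
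$$\partial_zY,\ \partial_zZ,\ \partial_\varepsilon Z=O(\kappa w),\qquad\partial_zX=1+O(c^2),\qquad\partial_\varepsilon X=O(1).$$
In particular, $|Z|<Y$ and $m(\varepsilon)>0$ whenever $\varepsilon>0$ and $\varepsilon\ge2t/w$. Note that $2t/w\le Chg\sqrt w$ lies in our range, and that $m(0)=-t^2$. If $t=0$, the three cases of the theorem follow with $\varepsilon_c=0$.

Let $t>0$, and suppose $m(\varepsilon)=0$. At the minimum point, $\partial_zF=0$ gives $|X|\le C\kappa w(Y+|Z|)$. The equation $F=0$ gives $Y\le|Z|\le Y+|X|$. Hence
$$|Z|=Y(1+O(\kappa)),\qquad X=O(\kappa wY).$$
It follows that
$$m'(\varepsilon)=2Yw(1+O(\kappa))>0,\qquad t=\varepsilon w(1+O(\kappa)).$$
So $m$ has exactly one zero $\varepsilon_c$, and $0<\varepsilon_c<2t/w$. At this zero, $\kappa=O(t\tau/(g^2w^3))$ because $t\le C\tau$. This gives the formula for $\varepsilon_c$. Also $Z\ne0$ there, so the kernel is one-dimensional and the double eigenvalue has a Jordan block. Negative $\varepsilon$ follow from $P_{-\varepsilon}=JP_\varepsilon J$.

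Finally, suppose $W>0$ on $U_+(E)$, and choose $s'\in(s,S(E))$. For small $h$ we have $cg\sqrt w\ge ce^{-s/h}\ge e^{-s'/h}$. So Theorem A(a) excludes real eigenvalues $\le E$ for all $|\varepsilon|\ge cg\sqrt w$. $\square$
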